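\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Kan--Thurston theorem for inverse limits of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

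\begin{document}

\begin{abstract}
Let $G$ be a tower of groups satisfying the Mittag-Leffler condition. Barnea and Shelah proved that the natural map
$$\rho_n:H_n(\lim_i G_i)\longrightarrow\lim_i H_n(G_i)$$
is surjective with cotorsion kernel when $n=1$. They were motivated by Farjoun's question of what can be said about such maps in general. We show that for each $n\geq 2$, every homomorphism of abelian groups occurs as $\rho_n$. This follows from a Kan--Thurston theorem for towers, which prescribes the homology types of all the $G_i$ and of their limit at once. For example, every simply connected space is the plus construction of the limit of a tower of acyclic groups and surjections. We determine exactly which diagrams of countable simply connected spaces arise from Mittag-Leffler towers of countable groups. We also prove an exact sequence relating $\rho_1$ and $\rho_2$, and determine all possible sequences of kernels and cokernels when the limit is perfect.
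\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Integral homology is a sequence of functors $H_n$ from groups to abelian groups, of which $H_1$ is the abelianization. These functors commute with filtered colimits but not with inverse limits. For a tower of groups $\cdots\to G_1\to G_0$ with limit $G_\omega$, the failure is recorded by the natural maps
$$\rho_n:H_n(G_\omega)\lrar\lim_{i\in\NN}H_n(G_i).$$
We are interested in towers that satisfy the Mittag-Leffler condition, and especially in \emph{surjective} towers, those whose structure maps are all onto.

For such towers, Barnea and Shelah \cite{BS} proved that $\rho_1$ is surjective and that its kernel is \emph{cotorsion}, meaning that $\Ext(\QQ,\ker\rho_1)=0$. What is known in higher degrees concerns particular towers. The kernel of $\rho_2$ is uncountable for the tower of lower central quotients of a free group of rank two \cite{Bou}; see \cite{IM} for a pro-$p$ analogue. Akhtiamov \cite{Akh} found a surjective tower of abelian groups for which $\ker\rho_2$ is not cotorsion, and Basok, Ivanov and Mikhailov \cite{BIM} showed that the same happens for the lower central quotients of a non-cyclic free group. In the other direction, Akhtiamov proved that $\coker\rho_2$ is cotorsion for surjective towers of abelian groups and for towers of lower central quotients.

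In this paper we show that, apart from conditions in degrees one and two, the homology of $G_\omega$ is independent of the homology of the $G_i$. This holds for whole homology types, and not only for homology groups.

An \emph{extended tower} is a diagram
$$X_\omega\lrar\cdots\lrar X_2\lrar X_1\lrar X_0$$
indexed by $\NN\cup\{\omega\}$. The term $X_\omega$ is not required to be the limit of the others. A tower of groups $G$ gives an extended tower of classifying spaces $\B G$, whose top term is $\B(\lim G_i)$. We say that $G$ \emph{realizes} an extended tower of spaces $X$ if $\B G$ and $X$ are joined by a finite chain of maps of diagrams, each of which is an integral homology isomorphism at every level $\alpha\leq\omega$. When the $X_\alpha$ are simply connected, this says that $X$ is weakly equivalent to the diagram of plus constructions $\B G^+$. Kan and Thurston \cite{KT} proved that every connected space has the homology of a group. Our main result is the corresponding statement for inverse limits.

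\begin{thm}[see Theorem \ref{t:real}]\label{t:main}
Let $X$ be an extended tower of pointed connected spaces. Suppose that every map $X_\omega\to X_i$ is bijective on $H_1$ and surjective on $H_2$. Then $X$ is realized by a surjective tower of groups $G$. If all the $X_\alpha$ have countable homology, the groups $G_i$, $i\in\NN$, can be taken countable.
\end{thm}

A group is \emph{acyclic} if it has the homology of a point. Taking every $X_i$ to be a point, we get:

\begin{cor}\label{c:acyclic}
For every simply connected space $Y$ there is a surjective tower of acyclic groups $G$ with $\B(\lim G_i)^+\simeq Y$. In particular, every sequence of abelian groups occurs as $(H_n(\lim G_i))_{n\geq2}$ for such a tower.
\end{cor}

In the countable simply connected case we obtain a necessary and sufficient condition.

\begin{thm}[see Theorem \ref{t:countable}]\label{t:main countable}
Let $X$ be an extended tower of pointed simply connected spaces with countable homology. Then $X$ is realized by a Mittag-Leffler tower of countable groups if and only if for every $i\in\NN$ there is a finite $l\geq i$ such that $H_2(X_\omega)$ and $H_2(X_l)$ have the same image in $H_2(X_i)$.
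\end{thm}

The next theorem shows that the result of Barnea and Shelah has no analogue in any single higher degree.

\begin{thm}[see Theorem \ref{t:hom}]\label{t:main hom}
Let $n\geq2$. Every homomorphism of abelian groups is isomorphic to the map $\rho_n$ of some surjective tower of groups.
\end{thm}

There is, however, a relation between degrees one and two. When the limit is perfect, it accounts for the only restriction on the kernels and cokernels.

\begin{thm}[see Theorems \ref{t:exact} and \ref{t:class}]\label{t:main exact}
For every Mittag-Leffler tower of groups $G$ there is an exact sequence
$$0\lrar\coker\rho_2\lrar A\lrar\ker\rho_1\lrar{\lim}^1H_2(G_i)\lrar0$$
in which $A$ is cotorsion. Given abelian groups $K_n,C_n$ for $n\geq2$, there is a surjective tower with perfect limit, such that $\ker\rho_n\cong K_n$ and $\coker\rho_n\cong C_n$ for all $n\geq2$, if and only if $C_2$ is cotorsion.
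\end{thm}

The proof of Theorem \ref{t:main} rests on interchanging a limit and a colimit. Let $X(j)$ be the tower that equals $X_i$ at the levels $i\leq j$ and $X_\omega$ at the levels $i>j$. Each $X(j)$ is eventually constant with limit $X_\omega$, while the colimit of the towers $X(j)$ is the given tower. So we need a way to form homotopy colimits of groups which commutes with inverse limits and preserves surjections. Amalgamated products will not do, since their inverse limits contain infinite words. Our main tool, Theorem \ref{t:machine}, replaces the amalgamated product by a group $N\rtimes\Pi$. Here $N$ is a group of functions, and so behaves well under limits, while $\Pi$ is one fixed countable group. The unwanted homology of $N$ is removed by an acyclicity argument that goes back to Mather \cite{Mat} and to de la Harpe and McDuff \cite{HM}.

\begin{rem}
The groups we construct are in general infinitely generated, and the realization theorems make no claim about towers of finite or nilpotent groups. We also do not know the exact analogue of Theorem \ref{t:main countable} for uncountable groups.
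\end{rem}

The paper \cite{BS} grew out of a question of Farjoun. The homology of a homotopy colimit is computed by a spectral sequence, and he asked what can be said about the map from the homology of a homotopy limit to the limit of the homologies. In degree one this was answered in \cite{BS} for towers whose first two homotopy groups are Mittag-Leffler. Our results give the answer in each of the remaining degrees. They also show that no spectral sequence can compute the homology of such a limit from the stable homotopy type of the tower.

\begin{cor}
Consider towers of fibrations $Y$ of pointed connected spaces, all of whose towers of homotopy groups are surjective.
\begin{enumerate}
\item For every $n\geq2$, every homomorphism of abelian groups occurs as
$$H_n(\lim Y_i)\lrar\lim H_n(Y_i).$$
\item Every simply connected space is weakly equivalent to $(\lim Y_i)^+$ for such a tower in which all the $Y_i$ are acyclic.
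\end{enumerate}
\end{cor}

\begin{proof}
The nerve functor $\B$ preserves limits and takes surjections to Kan fibrations. Take $Y_i=\B G_i$, with $G$ given by Theorem \ref{t:main hom} or Corollary \ref{c:acyclic}.
\end{proof}

\subsection{Organization of the paper}
Section \ref{s:prelim} lists the known results that we use. In Section \ref{s:colim} we construct homotopy colimits that commute with inverse limits. Theorems \ref{t:main} and \ref{t:main countable} are proved in Section \ref{s:real}, and Theorems \ref{t:main hom} and \ref{t:main exact} in Section \ref{s:ker}.

\subsection{Notations and conventions}
The letters $i,j,l$ range over $\NN=\{0,1,\dots\}$, and $\alpha$ ranges over $\NN\cup\{\omega\}$. Spaces are simplicial sets, replaced by Kan complexes where necessary. Homology has integer coefficients. Countable sets may be finite. We write $M(A,n)$ for a Moore space and $K(A,n)$ for a functorial Eilenberg--Mac Lane space.

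\section{Preliminaries}\label{s:prelim}

\subsection{Towers and cotorsion groups}\label{ss:towers}

\begin{define}
Let $k:\NN\to\NN$ satisfy $k(i)\geq i$ for all $i$. A tower of groups $G$ has \emph{modulus} $k$ if $\im(G_l\to G_i)=\im(G_{k(i)}\to G_i)$ whenever $l\geq k(i)$.
\end{define}

Thus $G$ is Mittag-Leffler if it has some modulus, and surjective if it has modulus $\id$. In the Mittag-Leffler case the stable images $G'_i=\im(G_\omega\to G_i)$ form a surjective tower, and $G'\to G$ is a pro-isomorphism. Replacing $G$ by $G'$ therefore changes none of $G_\omega$, $\lim H_n(G_i)$ and $\lim^1H_n(G_i)$.

\begin{lem}\label{l:ML}
Let $1\to G^1\to G\to G^0\to1$ be an exact sequence of towers, where $G^1$ has modulus $k$ and $G^0$ is surjective. Then $G$ has modulus $k$, and the sequence of limits is exact.
\end{lem}

\begin{proof}
Let $l\geq k(i)$. Every element of $G_{k(i)}$ is a product of an element coming from $G_l$ and an element of $G^1_{k(i)}$. The image of the latter in $G_i$ comes from $G^1_l$. This proves the first assertion, and the second is \cite[Lemma VI.2.12]{GJ}.
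\end{proof}

For a degreewise surjective tower of chain complexes $C$ there are Milnor exact sequences \cite[Theorem 3.5.8]{Wei}
\begin{equation}\label{e:milnor}
0\lrar{\lim}^1H_{n+1}(C_i)\lrar H_n(\lim C_i)\lrar\lim H_n(C_i)\lrar0.
\end{equation}

Cotorsion groups are closed under quotients and extensions. We use two descriptions of them.

\begin{thm}[{\cite{WH}, \cite[Section 2]{BS}}]\label{t:cotor}
The following are equivalent for an abelian group $A$.
\begin{enumerate}
\item $A$ is cotorsion.
\item $A$ is isomorphic to $\lim^1$ of a tower of abelian groups.
\item For every sequence $(b_m)$ in $A$, the system $x_m=b_m+(m+1)x_{m+1}$, $m\in\NN$, has a solution in $A$.
\end{enumerate}
\end{thm}

\subsection{Homology of groups}\label{ss:hom}
We refer to \cite{Br} for group homology. For a normal subgroup $R$ of $G$, the mapping cone of the map of bar complexes $C(G)\to C(G/R)$ has no homology in degrees $0$ and $1$, and its second homology is naturally $R/[R,G]$. This gives the five-term sequence
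\begin{equation}\label{e:five}
H_2(G)\lrar H_2(G/R)\lrar R/[R,G]\lrar H_1(G)\lrar H_1(G/R)\lrar0.
\end{equation}
A surjection with acyclic kernel is a homology isomorphism. In particular, an extension of acyclic groups is acyclic.

If $G$ is perfect, the three subgroups lemma gives
\begin{equation}\label{e:three}
[[R,G],G]=[R,G],
\end{equation}
and every central extension of $G$ has perfect commutator subgroup.

\subsection{The Kan--Thurston theorem and the plus construction}
Two diagrams of spaces are \emph{homology equivalent} if they are joined by a finite chain of maps of diagrams that are objectwise homology isomorphisms.

\begin{thm}[\cite{KT}]\label{t:KT}
Every pointed connected space $X$ receives a homology isomorphism $TX\to X$ from a pointed connected aspherical space, naturally in $X$. Consequently every diagram of pointed connected spaces is homology equivalent to $\B K$ for a diagram of groups $K$.
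\end{thm}

A connected space $Y$ with $H_1(Y)=0$ has a natural homology isomorphism $Y\to Y^+$ to a simply connected space; one can take the integral completion \cite[VII.3.2]{BK}. Its homotopy fibre is acyclic. By Whitehead's theorem, two diagrams of such spaces are homology equivalent exactly when their plus constructions are weakly equivalent.

\subsection{Definable sets}
A subset of $\NN^m$, or a map between such subsets, is called \emph{definable} if it is first-order definable in $(\NN,+,\cdot)$. Definability is preserved by Boolean operations, images, preimages, composition and definition by recursion. There are only countably many definable sets, and this is our only reason for using them. A reader who is not concerned with countability may take every set and map to be definable.

\section{Homotopy colimits of towers}\label{s:colim}

Our goal in this section is Theorem \ref{t:machine}. We first need a supply of acyclic groups.

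Let $\pi:E\to I$ be a definable map, with $I$ nonempty and all fibres infinite. Let $\Aut(E/I)$ be the group of definable permutations of $E$ that preserve every fibre. Let $(F_b)_{b\in I}$ be a family of groups. Given $f\in\prod_{x\in E}F_{\pi(x)}$, a definable set $U\subseteq E$ and a definable map $\varphi:U\to E$ over $I$, let $\varphi^*f$ be the function that equals $f\circ\varphi$ on $U$ and $1$ outside $U$. A subgroup of $\prod_{x\in E}F_{\pi(x)}$ is \emph{stable} if it is closed under all the operations $\varphi^*$.

\begin{prop}\label{p:acyclic}
If $M$ is a stable subgroup, then $A=M\rtimes\Aut(E/I)$ is acyclic.
\end{prop}

\begin{proof}
The proof follows the pattern of \cite{HM}. Call a definable set $U\subseteq E$ \emph{large} if it meets every fibre in an infinite set. Order $E$ by a standard enumeration of $\NN^m$. We use two facts.
\begin{enumerate}
\item[(a)] Any two large sets are in definable bijection over $I$. Indeed, listing each fibre in order identifies any large set with $I\times\NN$.
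\item[(b)] Given large sets $U_1,\dots,U_r$, there is a definable $T$ such that all the sets $U_s\cap T$ and $U_s\setminus T$ are large. To construct it, run cyclically through $U_1,\dots,U_r$ in each fibre. At each step pick the first two elements of $U_s$ not picked before, and put the first of them in $T$.
\end{enumerate}
For large $U$, let $A(U)$ consist of the pairs $(f,\sigma)\in A$ with $f=1$ and $\sigma=\id$ outside $U$. By (a) and stability, $A(U)\cong A$. Let $\cP$ be the set of large sets with large complement. It is nonempty by (b).

Let $n\geq1$ and assume that $H_q(A)=0$ for $0<q<n$. By the K\"unneth formula, every finite power $A^r$ also has no homology in these degrees, and $H_n(A\times A)=H_n(A)\oplus H_n(A)$. We show that $H_n(A)=0$.

First, for $U\in\cP$ the inclusion $\iota:A(U)\to A$ is zero on $H_n$. This is Mather's trick \cite{Mat}. Identify $E$ with $U\times\ZZ$, definably and over $I$, so that $U$ becomes $U\times\{0\}$. Let $\tau$ be the shift in the second coordinate. For $a\in A(U)$, let $\psi(a)$ be a copy of $a$ on each $U\times\{m\}$ with $m\geq0$, and trivial elsewhere. By stability, $\psi$ is a homomorphism to $A$. Put $\psi'(a)=\tau\psi(a)\tau^{-1}$. The images of $\iota$ and $\psi'$ commute, and $\psi(a)=\iota(a)\psi'(a)$. Hence $\psi_*=\iota_*+\psi'_*$ on $H_n$. Since $\psi$ and $\psi'$ are conjugate, $\iota_*=0$.

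Now order $\cP$ by declaring $U<U'$ when $U\subseteq U'$ and $U'\setminus U$ is large. Its order complex is contractible. To see this, let $\cP_0\subseteq\cP$ be finite and nonempty. Apply (b) to the sets $U$ and $E\setminus U$ for $U\in\cP_0$, together with the sets $U'\setminus U$ for $U<U'$ in $\cP_0$. Then $T\in\cP$, the assignment $U\mapsto U\cup T$ is an order-preserving map $\cP_0\to\cP$, and
$$U<U\cup T>T.$$
So the inclusion of $\cP_0$ in $\cP$ is null-homotopic.

The group $A$ acts on this complex through $\Aut(E/I)$. A $p$-simplex is an ordered partition of $E$ into $p+2$ large sets $U_0,\dots,U_{p+1}$. By (a), the action on $p$-simplices is transitive. By stability, the stabilizer is $\prod_sA(U_s)\cong A^{p+2}$, and it fixes the simplex pointwise. We obtain a spectral sequence \cite[VII.7]{Br}
$$E^1_{p,q}=H_q(A^{p+2})\Longrightarrow H_{p+q}(A).$$
Its bottom row is $\ZZ\xleftarrow{0}\ZZ\xleftarrow{1}\ZZ\xleftarrow{0}\cdots$, which has no homology in positive degrees. The rows $0<q<n$ vanish. Therefore the map
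$$H_n(A(U))\oplus H_n(A(E\setminus U))=E^1_{0,n}\lrar H_n(A)$$
is surjective. We have seen that it is zero.
\end{proof}

\begin{define}
Fix a group $Q$. A \emph{zigzag} $Z$ over $Q$ consists of groups $V_j,W_j$ and homomorphisms
$$V_j\lrar Q,\qquad p_j:W_j\lrar V_j\times_QV_{j+1},\qquad j\in\NN.$$
We write $|Z|$ for the homotopy colimit of
$$\B V_0\longleftarrow\B W_0\lrar\B V_1\longleftarrow\B W_1\lrar\cdots,$$
obtained by attaching the cylinders $\B W_j\times\Delta^1$ to $\coprod_j\B V_j$.
\end{define}

By the Mayer--Vietoris sequence, a map of zigzags that is a homology isomorphism on every $V_j$ and $W_j$ induces a homology isomorphism on $|Z|$.

\begin{define}\label{d:adm}
A tower of zigzags $Z_i=(V_{j,i},W_{j,i},p_{j,i})_j$ over $Q$ is \emph{admissible with modulus $k$} if the following hold.
\begin{enumerate}
\item All the maps $V_{j,i}\to Q$ and $p_{j,i}$ are surjective.
\item For every $j$, the tower $(V_{j,i})_i$ is surjective and the tower $(\ker p_{j,i})_i$ has modulus $k$.
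\item For every $i$, the groups $V_{j,l},W_{j,l}$ with $l\leq i$, and all the given homomorphisms out of them, are independent of $j$ once $j$ is large enough.
\end{enumerate}
\end{define}

\begin{thm}\label{t:machine}
Let $(Z_i)$ be admissible with modulus $k$, and let $Z_\omega=\lim Z_i$. Then the extended tower $\alpha\mapsto|Z_\alpha|$ is realized by a tower of groups $G$ with modulus $k$. If the groups of every $Z_i$ are countable, so is every $G_i$.
\end{thm}

\begin{proof}
\emph{Step 1: the operators.}
Let $\Gamma$ be the graph with vertex set $\NN^2$ and edge set $\NN^4$, in which the edge $(j,s,t,r)$ goes from $(j,s)$ to $(j+1,t)$. It is connected. Vertices and edges will both be called \emph{cells}, and the first coordinate of a cell is its \emph{type}. Let $D$ be the group of definable type-preserving automorphisms of $\Gamma$, and let $D_c$ be the stabilizer of a cell $c$. Put $v_j=(j,0)$ and $e_j=(j,0,0,0)$. Then $D_{e_j}\subseteq D_{v_j}\cap D_{v_{j+1}}$, and we can form the countable group
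$$\Pi=D_{v_0}*_{D_{e_0}}D_{v_1}*_{D_{e_1}}D_{v_2}*\cdots.$$
The inclusions define a homomorphism $\Pi\to D$.

\emph{Step 2: the tower.}
At level $\alpha$, attach the group $V_{j,\alpha}$ to every vertex of type $j$ and $W_{j,\alpha}$ to every edge of type $j$. We consider functions on definable sets of cells whose value at each cell lies in the attached group. At a finite level, such a function is \emph{tame} if its domain is a finite union of definable sets, on each of which both the group and the value are constant. At level $\omega$, it is \emph{tame} if its image at every finite level is tame.

By Definition \ref{d:adm}(3), tameness is preserved by products, inverses and structure maps. It is also preserved by changing finitely many values, by extending by $1$, and by precomposing with a definable type-preserving map of vertices or of edges. Moreover, a tame function at a finite level that can be lifted pointwise, either along the maps $p_{j,i}$ or to a higher finite level, has a tame lift. For this, refine the finite partition until the relevant homomorphism is constant on each part, and choose one preimage for each part.

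Let $N_\alpha$ be the group of tame functions $x$ on all cells such that
$$p_{j,\alpha}(x(e))=(x(v),x(v'))$$
for every edge $e$ of type $j$ from $v$ to $v'$. Let $N^0_\alpha$ be the group of tame functions on the vertices all of whose values have the same image in $Q$. Let $N^1_\alpha$ be the group of tame functions on the edges with values in the groups $\ker p_{j,\alpha}$. For each of these three families, the group at level $\omega$ is the limit of the groups at finite levels.

The lifting property shows that the tower $N^0$ is surjective, that $N^1$ has modulus $k$, and that
\begin{equation}\label{e:N}
1\lrar N^1_\alpha\lrar N_\alpha\lrar N^0_\alpha\lrar1
\end{equation}
is exact for finite $\alpha$. By Lemma \ref{l:ML}, it is exact for $\alpha=\omega$ as well, and $N$ has modulus $k$. Note also that $N^0_0\to Q$ is onto, and hence so is every $N^0_\alpha\to Q$.

The group $D$, and therefore $\Pi$, acts on every $N_\alpha$. Define
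$$G_\alpha=N_\alpha\rtimes\Pi.$$
Then $G_\omega=\lim G_i$, the tower $G$ has modulus $k$, and the countability assertion is clear.

\emph{Step 3: evaluation.}
Fix $\alpha$. Let $c$ be $v_j$ or $e_j$, and let $\bar c$ consist of $c$ and its endpoints. Since $D_c$ fixes $c$, the formula $\ev_c(x,d)=x(c)$ defines a homomorphism from $N_\alpha\rtimes D_c$ to the group attached to $c$. We claim that it is surjective with acyclic kernel.

A value $z$ at $c$ determines values at the vertices of $\bar c$, with a common image $q\in Q$. Choose an element of $N^0_\alpha$ over $q$, and alter it so that it takes these values. Lift it to $N_\alpha$ by \eqref{e:N}. If $c$ is an edge, alter the lift at $c$ so that its value is $z$. This proves surjectivity.

Let $E^0$ and $E^1$ be the sets of vertices and of edges outside $\bar c$. Forgetting the last coordinate gives maps $E^0\to\NN$ and $E^1\to\NN^3$ with infinite fibres. Let $M^0$ be the group of tame functions on $E^0$ with values in the kernels of the maps to $Q$. Let $M^1$ be the group of tame functions on $E^1$ with values in the kernels of the maps $p$. Both are stable. Restricting functions and automorphisms to the vertices gives an exact sequence
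$$1\lrar M^1\rtimes\Aut(E^1/\NN^3)\lrar\ker(\ev_c)\lrar M^0\rtimes\Aut(E^0/\NN)\lrar1.$$
To check surjectivity on the right, extend an element of $M^0$ by $1$ and lift it as in the previous paragraph, with $z=1$. An element of $\Aut(E^0/\NN)$, extended by the identity on the vertices of $\bar c$, lifts to the element of $D_c$ that preserves the last coordinate of every edge. Both outer terms are acyclic by Proposition \ref{p:acyclic}, which proves the claim.

\emph{Step 4: conclusion.}
Let $Z'_\alpha$ be the zigzag formed by the groups $N_\alpha\rtimes D_{v_j}$ and $N_\alpha\rtimes D_{e_j}$ and their inclusions. The evaluations define a map $Z'_\alpha\to Z_\alpha$, and by Step 3 the map $|Z'_\alpha|\to|Z_\alpha|$ is a homology isomorphism. On the other hand, $G_\alpha$ acts on the Bass--Serre tree of $\Pi$ with a ray as fundamental domain, and the stabilizers along this ray form $Z'_\alpha$. As the tree is contractible, the natural map $|Z'_\alpha|\to\B G_\alpha$ is a weak equivalence. The chain
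$$\B G_\alpha\longleftarrow|Z'_\alpha|\lrar|Z_\alpha|$$
is natural in $\alpha$, so $G$ realizes the required diagram.
\end{proof}

\section{Realizing extended towers}\label{s:real}

In this section we prove Theorems \ref{t:main} and \ref{t:main countable}, by constructing an admissible tower of zigzags from an extended tower of spaces. The necessary surjections come from the next lemma. It is a variant of constructions in \cite{FOS} and \cite{BC}.

\begin{lem}\label{l:factor}
Let $f:V\to M$ be a homomorphism that is surjective on $H_1$. Then $f$ factors as $V\to W\to M$, where $W\to M$ is surjective, and $V\to W$ and all its pushouts are homology isomorphisms. If $V$ and $M$ are countable, so is $W$.
\end{lem}

\begin{proof}
Let $L$ be the free group on the set $M$, and consider the evident surjection $V*L\to M$. For each generator $x$ of $L$ choose $v_x\in V$ and $c_x\in[L,L]$ such that $x$ and $v_xc_x$ have the same image in $M$. Let $\theta$ be the endomorphism of $V*L$ that fixes $V$ and sends $x$ to $v_xc_x$. Let $W$ be the colimit of
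$$V*L\xrightarrow{\theta}V*L\xrightarrow{\theta}\cdots.$$
It maps onto $M$. The relative homology $H_*(V*L,V)$ is $H_1(L)$, concentrated in degree one, and $\theta$ acts on it by zero. Hence $V\to W$ is a homology isomorphism. The pushout along $V\to V'$ is a colimit of the same form with $V'$ in place of $V$, so the same argument applies to it.
\end{proof}

\begin{prop}\label{p:K}
Let $X$ be an extended tower of pointed connected spaces in which every map $X_\omega\to X_i$ is surjective on $H_1$. Then $X$ is homology equivalent to $\B K$, for an extended tower of groups $K$ with surjective structure maps. If all the $X_\alpha$ have countable homology, all the $K_\alpha$ can be taken countable.
\end{prop}

\begin{proof}
Theorem \ref{t:KT} gives an extended tower $K$, possibly with non-surjective maps. Suppose that the homology is countable. Since homology commutes with directed unions, there is a countable subdiagram whose homology maps onto that of $K$ at every level. Any countable subdiagram lies in a larger one, in which all its homology classes that vanish in $K$ already vanish. Repeating this and taking the union, we may assume that $K$ is countable.

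Now perform the following operation for $i=0,1,2,\dots$ in turn. Factor $K_\omega\to W\to K_i$ by Lemma \ref{l:factor}, and replace $K_\alpha$ by the pushout $K_\alpha*_{K_\omega}W$ for every $\alpha>i$. The result is an extended tower that receives a levelwise homology isomorphism from the previous one, and in which $K_\omega\to K_i$ is onto. Later operations do not change $K_i$. The colimit of this sequence of extended towers has the required properties.
\end{proof}

Here $K_\omega$ is in general not the limit of the $K_i$. We can now prove the realization theorem.

\begin{thm}\label{t:real}
Let $X$ be an extended tower of pointed connected spaces, and let $k:\NN\to\NN$ satisfy $k(i)\geq i$. Assume one of the following.
\begin{enumerate}
\item[(A)] $k=\id$, and every $X_\omega\to X_i$ is bijective on $H_1$ and surjective on $H_2$.
\item[(B)] $H_1(X_\alpha)=0$ for all $\alpha$, and for every $i$ the groups $H_2(X_\omega)$ and $H_2(X_{k(i)})$ have the same image in $H_2(X_i)$.
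\end{enumerate}
Then $X$ is realized by a tower of groups $G$ with modulus $k$. If all the $X_\alpha$ have countable homology, all the $G_i$ can be taken countable.
\end{thm}

\begin{proof}
We may assume that $X=\B K$, with $K$ as in Proposition \ref{p:K}. Put $Q=K_0$ in case (A) and $Q=1$ in case (B). Define
$$V_{j,i}=\begin{cases}K_i&\text{if }i\leq j,\\ K_\omega&\text{if }i>j.\end{cases}$$
For each $j$ this is a surjective, eventually constant tower with limit $V_{j,\omega}=K_\omega$. The structure maps of $K$ give maps $q_j:V_{j,\alpha}\to V_{j+1,\alpha}$. Let $T_\alpha$ be the zigzag over $Q$ whose edge maps are
$$(\id,q_j):V_{j,\alpha}\lrar V_{j,\alpha}\times_QV_{j+1,\alpha}.$$
Then $|T_\alpha|$ is the mapping telescope of the spaces $\B V_{j,\alpha}$. For fixed $\alpha$, these equal $\B K_\alpha$ for all large $j$. So the natural map $|T_\alpha|\to\B K_\alpha$ is a weak equivalence.

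The edge maps of $T$ need not be surjective, so we enlarge the edge groups. Fix $j$ and abbreviate
$$V_i=V_{j,i},\qquad V'_i=V_{j+1,i},\qquad U_i=V_i\times_QV'_i.$$
We will factor $V\to U$ through an eventually constant tower $W$, so that every $V_i\to W_i$ is a homology isomorphism, every $W_i\to U_i$ is onto, and the kernels $F_i$ of the latter maps form a tower with modulus $k$.

Start with $V_{-1}=V'_{-1}=W_{-1}=U_{-1}=Q$. Suppose that $W_i$ has been constructed, with $i\geq-1$. If $i\geq j+2$, the towers $V$ and $U$ are constant from level $i$ on, and we put $W_{i+1}=W_i$. Otherwise consider
$$M=W_i\times_{U_i}U_{i+1}.$$
This group receives a map from $V_{i+1}$, and it projects onto both $W_i$ and $U_{i+1}$. The kernel of $U_{i+1}\to U_i$ is $S=R\times R'$, where $R$ and $R'$ are the kernels of $V_{i+1}\to V_i$ and $V'_{i+1}\to V'_i$.

\emph{Case} (A). The last two maps are bijective on $H_1$ and surjective on $H_2$. By \eqref{e:five}, $R=[R,V_{i+1}]$ and $R'=[R',V'_{i+1}]$. Hence $S=[S,U_{i+1}]$, and so $H_1(M)\cong H_1(W_i)$. It follows that $V_{i+1}\to M$ is surjective on $H_1$. Factor it as $V_{i+1}\to W_{i+1}\to M$ by Lemma \ref{l:factor}. Since $W_{i+1}\to M$ is onto, so are $W_{i+1}\to U_{i+1}$ and $F_{i+1}\to F_i$.

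\emph{Case} (B). The groups $V_{i+1}$, $W_i$, $U_i$ and $U_{i+1}$ are perfect. So $P=[M,M]$ contains the image of $V_{i+1}$, and projects onto both $W_i$ and $U_{i+1}$. We check that $P$ is perfect. Put
$$J=[F_i\times S,M]=[F_i,W_i]\times[S,U_{i+1}].$$
The group $M/J$ is a central extension of $U_i$, so $P/J$ is perfect. Also $[J,P]=J$ by \eqref{e:three}. Hence $P$ is perfect, and Lemma \ref{l:factor} gives a factorization $V_{i+1}\to W_{i+1}\to P$. In particular, $W_{i+1}$ maps onto $W_i$ and onto $U_{i+1}$.

It remains to find the modulus of $F$ in case (B). Since $J\subseteq P$, the image of $F_{i+1}$ in $F_i$ contains $[F_i,W_i]$. By \eqref{e:three}, the groups $[F_i,W_i]$ therefore form a surjective tower. By \eqref{e:five} and the K\"unneth formula, there are natural isomorphisms
$$F_i/[F_i,W_i]\cong\coker\big(H_2(V_i)\to H_2(V_i)\oplus H_2(V'_i)\big)\cong H_2(V'_i).$$
So the image of $F_l$ in $F_i$ is the full preimage of $\im(H_2(V'_l)\to H_2(V'_i))$. For $l\geq k(i)$, the latter group is the image of $H_2(K_\omega)$, by hypothesis. Thus $F$ has modulus $k$.

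Carry out this construction for every $j$, and call the resulting groups $W_{j,i}$. For $j\geq i$, the input of the construction up to level $i$ does not depend on $j$, and we make the same choices for all such $j$. The zigzags $Z_i=(V_{j,i},W_{j,i})_j$ then form an admissible tower with modulus $k$. Their groups are countable if $K$ is.

The maps $V_{j,\alpha}\to W_{j,\alpha}$ are homology isomorphisms. This includes $\alpha=\omega$, because both towers are eventually constant. We obtain homology isomorphisms
$$\B K_\alpha\longleftarrow|T_\alpha|\lrar|Z_\alpha|,$$
natural in $\alpha$, and Theorem \ref{t:machine} finishes the proof.
\end{proof}

\begin{thm}\label{t:countable}
Let $X$ be an extended tower of pointed simply connected spaces with countable homology. Then $X$ is realized by a Mittag-Leffler tower of countable groups if and only if condition \textup{(B)} holds for some $k$.
\end{thm}

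\begin{proof}
Sufficiency is part of Theorem \ref{t:real}. Conversely, let $G$ be such a tower. Let $G'$ be its tower of stable images, and let $R_i=\ker(G_\omega\to G_i)$. The group $G_\omega$ is Polish, and the $R_i$ form a basis of open neighbourhoods of the identity. Since $G_\omega$ is perfect, \eqref{e:five} gives
$$R_i/[R_i,G_\omega]\cong\coker\big(H_2(G_\omega)\to H_2(G'_i)\big),$$
and this group is countable. So $[R_i,G_\omega]$ has countable index in $G_\omega$, and is not meagre. It is also analytic, being a countable union of continuous images of Polish spaces. Analytic sets have the Baire property, and a non-meagre subgroup with the Baire property is open \cite[21.6 and 9.9]{Kec}. Hence $R_l\subseteq[R_i,G_\omega]$ for some $l\geq i$.

By naturality of the displayed isomorphism, $H_2(G'_l)$ and $H_2(G_\omega)$ have the same image in $H_2(G'_i)$. For large $m$, the map $G_m\to G_i$ factors through $G'_l$, and we can take $k(i)=m$.
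\end{proof}

\section{Kernels and cokernels}\label{s:ker}

We now prove Theorems \ref{t:main hom} and \ref{t:main exact}, beginning with the relation between degrees one and two. The way we solve equations in the limit group is that of \cite[Section 2]{BS}. A related cotorsion cokernel, for pronilpotent completions, appears in \cite[Theorem B]{BIM}.

\begin{thm}\label{t:exact}
For every Mittag-Leffler tower of groups $G$ there is an exact sequence
$$0\lrar\coker\rho_2\lrar A\lrar\ker\rho_1\lrar{\lim}^1H_2(G_i)\lrar0$$
with $A$ cotorsion. If $\ker\rho_1$ has no nonzero divisible subgroup, then $\coker\rho_2$ is cotorsion.
\end{thm}

\begin{proof}
We may assume that $G$ is surjective. Put $R_i=\ker(G_\omega\to G_i)$ and $L_i=R_i/[R_i,G_\omega]$. Given elements $\beta_m\in R_m$ and integers $r_m$, the system
\begin{equation}\label{e:solve}
\xi_m=\beta_m\,\xi_{m+1}^{\,r_m},\qquad m\in\NN,
\end{equation}
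has a solution with $\xi_m\in R_m$. Indeed, it has a unique solution in $G_i$ with $\xi_m=1$ for all $m\geq i$, and by uniqueness these solutions are compatible. Taking all $r_m=1$ shows that $\lim^1L_i=0$.

We claim that $\lim L_i$ is cotorsion. Let $b_m=(b_{m,i})_i\in\lim L_i$ for $m\in\NN$. Choose $\beta_m\in R_m$ representing $b_{m,m}$, and solve \eqref{e:solve} with $r_m=m+1$. For $m\geq i$, let $x_{m,i}$ be the class of $\xi_m$ in $L_i$. Then
$$x_{m,i}=b_{m,i}+(m+1)x_{m+1,i}$$
for $m\geq i$, and we use this equation to define $x_{m,i}$ for $m<i$. The element $x_{m,i+1}$ maps to $x_{m,i}$ when $m>i$, and hence for all $m$, by descending induction. So $x_m=(x_{m,i})_i$ lies in $\lim L_i$, and the claim follows from Theorem \ref{t:cotor}.

Let $E_i$ be the mapping cone of $C(G_\omega)\to C(G_i)$. Then $E=\lim E_i$ is the mapping cone of $C(G_\omega)\to\widehat C$, where $\widehat C=\lim C(G_i)$. By Section \ref{ss:hom}, $H_1(E_i)=0$ and $H_2(E_i)=L_i$. So \eqref{e:milnor} shows that $H_1(E)=0$, and that $H_2(E)$ is an extension of $\lim L_i$ by $\lim^1H_3(E_i)$. In particular, $H_2(E)$ is cotorsion. We have an exact sequence
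$$H_2(G_\omega)\lrar H_2(\widehat C)\lrar H_2(E)\lrar H_1(G_\omega)\lrar H_1(\widehat C)\lrar0.$$
Apply \eqref{e:milnor} to $\widehat C$, and let $A$ be the quotient of $H_2(E)$ by the image of $\lim^1H_3(G_i)\subseteq H_2(\widehat C)$. Then $A$ is cotorsion, and
$$0\lrar\coker\rho_2\lrar A\lrar H_1(G_\omega)\lrar H_1(\widehat C)\lrar0$$
is exact. Since $\ker\rho_1$ is the preimage of $\lim^1H_2(G_i)\subseteq H_1(\widehat C)$, this gives the required sequence.

Under the last hypothesis, $\Hom(\QQ,A/\coker\rho_2)=0$. Therefore $\Ext(\QQ,\coker\rho_2)$ embeds in $\Ext(\QQ,A)=0$.
\end{proof}

\begin{thm}\label{t:class}
Let $K_n,C_n$ be abelian groups, for $n\geq2$. There is a surjective tower with perfect limit, such that $\ker\rho_n\cong K_n$ and $\coker\rho_n\cong C_n$ for all $n\geq2$, if and only if $C_2$ is cotorsion.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{t:exact}. Conversely, use Theorem \ref{t:cotor} to write $C_2=\lim^1A_m$, for a tower with structure maps $g$. Thus $C_2=(\prod_mA_m)/P$, where $P$ is the image of
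$$(a_m)\longmapsto(a_m-g(a_{m+1})).$$
The group $P$ projects onto every finite product $\prod_{m<i}A_m$.

The spaces $\bigvee_{m<i}M(A_m,2)$ and the evident retractions form a tower. Replace it by a tower of fibrations of Kan complexes $Y$. All its towers of homotopy groups are surjective, so $\pi_2(\lim Y_i)=\prod_mA_m$ by \cite[Proposition VI.2.15]{GJ}. Choose a map $M(P,2)\to\lim Y_i$ inducing the inclusion on $\pi_2$. Put
$$X_\omega=M(P,2)\vee\bigvee_{n\geq2}M(K_n,n),\qquad X_i=Y_i\vee\bigvee_{n\geq3}M(C_n,n),$$
where the maps $X_\omega\to X_i$ collapse the summands $M(K_n,n)$. This diagram satisfies condition (A) of Theorem \ref{t:real}. For a surjective tower realizing it, the limit is perfect, $\rho_2$ is the map $P\oplus K_2\to\prod_mA_m$ given by the inclusion of $P$ and zero on $K_2$, and $\rho_n$ is the zero map $K_n\to C_n$ for $n\geq3$.
\end{proof}

If the limit is not required to be perfect, the restriction in degree two disappears as well.

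\begin{thm}\label{t:hom}
Let $n\geq2$ and let $\phi:A\to A'$ be a homomorphism of abelian groups. There is a surjective tower of groups whose tower of $n$th homology groups is constant and whose map $\rho_n$ is isomorphic to $\phi$. The maps $\rho_n$ for $n\geq3$ can all be prescribed simultaneously.
\end{thm}

\begin{proof}
Given $\phi_n:A_n\to A'_n$ for $n\geq3$, choose a map
$$\bigvee_{n\geq3}M(A_n,n)\lrar\bigvee_{n\geq3}M(A'_n,n)$$
inducing them. Apply Theorem \ref{t:real}, with $X_\omega$ the source and every $X_i$ the target.

Now let $n=2$. Let $J$ be a divisible hull of $A'$, so that $J/A'$ is a divisible torsion group. Put $M_i=J^i$ and $M_\omega=\lim M_i=J^\NN$. Since $J$ is injective, there is a homomorphism $u:M_\omega\to J$ that vanishes on finitely supported sequences and satisfies $u(x,x,\dots)=x$. Define an extended tower of abelian groups by
$$P_\omega=A\oplus u^{-1}(A'),\qquad P_i=A'\oplus M_i,$$
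where $P_\omega\to P_i$ sends $(a,m)$ to $(\phi(a)+u(m),m_0,\dots,m_{i-1})$. These maps are surjective. Let $\lambda_\alpha:P_\alpha\to M_\alpha$ be the second projections. Then
$$\ker\lambda_\omega=A,\qquad\coker\lambda_\omega\cong J/A',\qquad\ker\lambda_i=A',\qquad\coker\lambda_i=0,$$
and the map $\ker\lambda_\omega\to\ker\lambda_i$ is $\phi$.

By Theorem \ref{t:real}, a surjective tower $G$ realizes $\alpha\mapsto K(P_\alpha,2)$. All the $G_\alpha$ are perfect, with $H_2(G_\alpha)=P_\alpha$. Push out the universal central extension of $G_i$ along $\lambda_i$, and then pass to the limit. We obtain a surjective tower $\widetilde G$ and central extensions
$$1\lrar M_\alpha\lrar\widetilde G_\alpha\lrar G_\alpha\lrar1,\qquad\alpha\leq\omega.$$
The class of this extension in $H^2(G_\alpha;M_\alpha)=\Hom(P_\alpha,M_\alpha)$ is $\lambda_\alpha$. For $\alpha=\omega$, this follows by projecting to each $M_i$.

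Let $Y_\alpha$ be the homotopy fibre of $K(P_\alpha,2)\to K(M_\alpha,2)$, so that
$$Y_\alpha\simeq K(\ker\lambda_\alpha,2)\times K(\coker\lambda_\alpha,1).$$
Then $\B\widetilde G_\alpha$ is the homotopy pullback of $\B G_\alpha\to K(P_\alpha,2)\leftarrow Y_\alpha$. The first of these maps is the plus construction and has acyclic homotopy fibre. Hence $\B\widetilde G_\alpha\to Y_\alpha$ is a homology isomorphism. Since $\coker\lambda_\alpha$ is a divisible torsion group, its second homology $\Lambda^2(\coker\lambda_\alpha)$ vanishes. It follows that the natural map
$$H_2(\widetilde G_\alpha)\lrar H_2(G_\alpha)=P_\alpha$$
is injective with image $\ker\lambda_\alpha$. So the tower $H_2(\widetilde G_i)$ is constant with value $A'$, and the map $\rho_2$ of $\widetilde G$ is $\phi$.
\end{proof}

\begin{thebibliography}{BIM}

\bibitem[Akh]{Akh} D. Akhtiamov, \emph{Homologies of inverse limits of groups}, arXiv:1901.01125.

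\bibitem[BS]{BS} I. Barnea and S. Shelah, \emph{The abelianization of inverse limits of groups}, Israel J. Math. 227 (2018), 455--483.

\bibitem[BIM]{BIM} M. Basok, S. O. Ivanov and R. Mikhailov, \emph{Homology of the pronilpotent completion and cotorsion groups}, arXiv:2107.01485.

\bibitem[BC]{BC} A. J. Berrick and C. Casacuberta, \emph{A universal space for plus-constructions}, Topology 38 (1999), 467--477.

\bibitem[Bou]{Bou} A. K. Bousfield, \emph{Homological localization towers for groups and $\pi$-modules}, Mem. Amer. Math. Soc. 10 (1977), no. 186.

\bibitem[BK]{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy Limits, Completions and Localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Br]{Br} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem[FOS]{FOS} E. Dror Farjoun, K. Orr and S. Shelah, \emph{Bousfield localization as an algebraic closure of groups}, Israel J. Math. 66 (1989), 143--153.

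\bibitem[GJ]{GJ} P. G. Goerss and J. F. Jardine, \emph{Simplicial Homotopy Theory}, Progress in Math. 174, Birkh\"auser, 1999.

\bibitem[HM]{HM} P. de la Harpe and D. McDuff, \emph{Acyclic groups of automorphisms}, Comment. Math. Helv. 58 (1983), 48--71.

\bibitem[IM]{IM} S. O. Ivanov and R. Mikhailov, \emph{On discrete homology of a free pro-$p$-group}, Compositio Math. 154 (2018), 2195--2204.

\bibitem[KT]{KT} D. M. Kan and W. P. Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976), 253--258.

\bibitem[Kec]{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem[Mat]{Mat} J. N. Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology 10 (1971), 297--298.

\bibitem[WH]{WH} R. B. Warfield, Jr. and M. Huber, \emph{On the values of the functor $\lim^1$}, Arch. Math. (Basel) 33 (1979/80), 430--436.

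\bibitem[Wei]{Wei} C. A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
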